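\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\mF}{\mathcal{F}}

\title[Reversing one spin]{Reversing one spin in the rooted forests of the hypercube and other products of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardi counted the spanning trees of the hypercube combinatorially by showing that, in a random rooted forest of $G\boxtimes K_2$ with a prescribed projection, the vertical edges have independent and uniform orientations. We give a short proof of this theorem by an explicit involution which reverses one vertical edge and no other. The proof uses no determinant, no auxiliary graph and no case analysis. A variant of the involution gives the product formula for the hypercube with diagonals, and proves Bernardi's conjecture on the forests of $G\times K_p$.
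\end{abstract}

\maketitle

\section{Introduction}
The hypercube $C_n$ is the graph on $\{0,1\}^n$ whose edges join the words differing in a single letter. The matrix-tree theorem shows that it has
\begin{equation}\label{eq:trees}
\frac{1}{2^n}\prod_{i=1}^n(2i)^{\binom{n}{i}}
\end{equation}
spanning trees, and Stanley~\cite[p.~62]{Stanley} raised the problem of proving this combinatorially. Tuffley~\cite{Tuffley} did so for $n=3$, and Bernardi~\cite{Bernardi} for all $n$.

The formula is easier to understand with weights. Replace each edge of $C_n$ by two opposite arcs, and give weight $x_{i,\eps}$ to the arcs which set the $i$th letter to $\eps$. The value $\eps$ is called the \emph{spin} of such an arc. The generating function of the rooted forests of $C_n$, with a weight $t$ per root, is then
\begin{equation}\label{eq:cube}
F_{C_n}(t)=\prod_{S\subseteq[n]}\Big(t+\sum_{i\in S}(x_{i,0}+x_{i,1})\Big).
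\end{equation}
A version of this identity goes back to Martin and Reiner~\cite{MR}. To recover~\eqref{eq:trees}, set every $x_{i,\eps}$ to $1$, extract the coefficient of $t$, and divide by the $2^n$ choices of a root.

The main theorem of~\cite{Bernardi}, stated below as Theorem~\ref{thm:spin}, explains~\eqref{eq:cube}: parallel edges of a random rooted forest have independent spins. Bernardi proves it by induction on the underlying graph. A counting argument provides a vertex entered by few arcs. This vertex is deleted, or arcs are spliced across it, and the forests are divided into classes which are compared with forests of smaller graphs. Several local configurations arise, of which the principal ones are written out in~\cite{Bernardi}.

In Section~\ref{sec:spin} we prove the theorem directly, by an involution which reverses a chosen spin. The idea is to peel the forest from its leaves in a way that hardly depends on which of two twin vertices an arc points to. Removing leaves in a canonical order is Pr\"ufer's idea~\cite{Prufer}, and the count which keeps our peeling going (Lemma~\ref{lem:peel}) is a form of Bernardi's counting argument. The new ingredient is Lemma~\ref{lem:redirect}, which replaces the induction on graphs and all of its cases. Our involution moves arcs to their mirror images, as do the edge slides of Tuffley~\cite{Tuffley}, but it may move many arcs at once. For planar graphs with a symmetry axis, other independence properties of spanning trees were obtained from bijections by Byun and Ciucu~\cite{BC}.

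The later sections are not needed for Theorem~\ref{thm:spin} or for~\eqref{eq:cube}. In Section~\ref{sec:diag} we adapt the involution to the hypercube with diagonals, which was treated in~\cite{Bernardi} by a separate sign-cancellation argument. In Section~\ref{sec:complete} we prove the conjecture made in~\cite{Bernardi} about products with complete graphs. Section~\ref{sec:remarks} turns~\eqref{eq:cube} into a bijection and compares our approach with the algebraic one.

\medskip

We now fix our conventions. Digraphs are finite, and may have loops and parallel arcs. An arc goes from its \emph{tail} to its \emph{head}. A \emph{rooted forest} is a set of arcs with no directed cycle and with at most one arc leaving each vertex. The vertices which no arc leaves are its \emph{roots}. The \emph{forest enumerator} of a digraph $H$ with arc weights $w(e)$ is
$$F_H(t)=\sum_{F\text{ rooted forest of }H}t^{\#\text{roots of }F}\prod_{e\in F}w(e).$$
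It does not change if loops are discarded, or if parallel arcs are merged and their weights added.

As in~\cite{Bernardi}, all product formulas will come from the following observation. Suppose that the vertices of $H$ are split into two parts, inducing digraphs $H_0$ and $H_1$. Suppose that no arc goes from $H_0$ to $H_1$, and that the arcs from each vertex of $H_1$ to $H_0$ have total weight $s$. Then
\begin{equation}\label{eq:split}
F_H(t)=F_{H_0}(t)\,F_{H_1}(t+s).
\end{equation}
Indeed, no directed cycle meets both parts. So one may choose rooted forests of $H_0$ and $H_1$ freely, and then let each root in $H_1$ either remain a root or take an arc to $H_0$.

\section{Peeling approach to spin independence}\label{sec:spin}
Let $G=(U,A)$ be a digraph. The strong product $H=G\boxtimes K_2$ has vertex set $U\times\{0,1\}$ and the following arcs, for $a=(u,v)\in A$, $u\in U$ and $\eps\in\{0,1\}$:
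\begin{itemize}
\item a \emph{straight $a$-arc} from $(u,\eps)$ to $(v,\eps)$;
\item a \emph{diagonal $a$-arc} from $(u,\eps)$ to $(v,1-\eps)$;
\item a \emph{vertical arc at $u$}, of \emph{spin} $\eps$, from $(u,1-\eps)$ to $(u,\eps)$.
\end{itemize}
In each item, the two values of $\eps$ give two arcs, which we call \emph{mirror images} of each other. The \emph{projection} of a rooted forest records how many arcs it takes from each of these pairs. Since two opposite arcs form a cycle, a rooted forest has at most one vertical arc at each $u$. Omitting the diagonal arcs gives the Cartesian product $G\times K_2$.

\begin{thm}[{\cite[Theorem 1]{Bernardi}}]\label{thm:spin}
Let $\mF$ be the set of rooted forests of $G\boxtimes K_2$ with a given projection, and assume that it is not empty. Let $S\subseteq U$ be the set of vertices at which these forests have a vertical arc. For a uniformly random forest in $\mF$, the spins $\si_u$, $u\in S$, of the vertical arcs are independent and uniform in $\{0,1\}$.
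\end{thm}

We first recall how the product formula follows, along the lines of~\cite{Bernardi}.

\begin{cor}\label{cor:cube}
Let $G$ be a weighted digraph. In $G\times K_2$, give each $a$-arc the weight of $a$, and each vertical arc of spin $\eps$ the weight $x_\eps$. Then
$$F_{G\times K_2}(t)=F_G(t)\,F_G(t+x_0+x_1).$$
In particular, \eqref{eq:cube} holds.
\end{cor}

\begin{proof}
Fix a projection with $k$ vertical arcs and no diagonal arc. By Theorem~\ref{thm:spin}, all $2^k$ patterns of spins occur equally often. So $x_0$ and $x_1$ enter the total weight of these forests only through a factor $(x_0+x_1)^k$. We may therefore delete the vertical arcs of spin $1$, give weight $x_0+x_1$ to those of spin $0$, and apply~\eqref{eq:split}. Since $C_n=C_{n-1}\times K_2$ and $F_{C_0}(t)=t$, formula~\eqref{eq:cube} follows by induction.
\end{proof}

We turn to the proof of Theorem~\ref{thm:spin}. Let $V$ be a finite set with an involution $z\mapsto\bar z$. We call $\bar z$ the \emph{twin} of $z$, and $\{z,\bar z\}$ a \emph{fiber}. (We allow $\bar z=z$, although this occurs only in Section~\ref{sec:complete}.) An arc \emph{enters} a vertex or a fiber if its head is there, wherever its tail may be.

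Let $F$ be a set of arcs on $V$, with at most one arc leaving each vertex. An arc of $F$ with tail $z$ is \emph{loose} if no arc of $F$ enters $z$ and at most one enters the fiber of $z$. To \emph{peel} $F$ is to delete all its loose arcs, then all the loose arcs of what remains, and so on.

\begin{lemma}\label{lem:peel}
The set $F$ is a rooted forest if and only if peeling deletes all its arcs.
\end{lemma}

\begin{proof}
No arc of a directed cycle is loose, so a directed cycle survives the peeling. Conversely, we must find a loose arc in any nonempty rooted forest. Call a vertex a \emph{leaf} if it has an outgoing arc but no incoming arc, and a \emph{fork} if it has at least two incoming arcs. In a tree with at least one arc, the numbers $\mathrm{indegree}(z)-1$ add up to $-1$, so there are more leaves than forks. Hence some leaf of the forest has a twin which is not a fork. The arc out of this leaf is loose.
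\end{proof}

An arc of a rooted forest is \emph{pinned} if, at some stage of the peeling (possibly the initial one), it is the only remaining arc to enter the fiber of its head. As the stages are nested,
\begin{equation}\label{eq:one}
\text{each fiber is entered by at most one pinned arc.}
\end{equation}
To \emph{redirect} an arc is to move its head to the twin vertex.

\begin{lemma}\label{lem:redirect}
Redirecting any set of unpinned arcs of a rooted forest gives a rooted forest with the same pinned arcs.
\end{lemma}

\begin{proof}
At any stage, whether an arc is loose depends only on the number of remaining arcs which enter the fiber of its tail and, if there is exactly one, on the head of that one. Redirecting does not affect the number. If there is exactly one such arc, then it is pinned, so its head has not moved. By induction on the stage, the two peelings thus delete the same arcs at the same times. Hence the new set is a rooted forest, by Lemma~\ref{lem:peel}, and the same arcs are pinned.
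\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
It is enough to find, for each $u\in S$, an involution $\iota_u$ of $\mF$ which reverses $\si_u$ and no other spin, since all patterns of spins are then equally frequent. We take $(v,0)$ and $(v,1)$ to be twins, and identify their fiber with $v\in U$.

Let $F\in\mF$. For each pinned arc of $F$, draw an \emph{arrow} from the fiber of its tail to the fiber of its head. Let $X\subseteq U$ consist of $u$ and all the fibers which can be reached from $u$ along arrows. Define $\iota_u(F)$ by
\begin{center}
\emph{replacing every arc of $F$ whose tail lies in $X$ by its mirror image.}
\end{center}

A vertical arc enters the fiber of its own tail. So it is the only arc to enter that fiber when it becomes loose, and therefore it is pinned. By~\eqref{eq:one}, the only arrow into a fiber of $S$ is thus a loop. Hence $X\cap S=\{u\}$, and $\iota_u$ reverses $\si_u$ and no other spin. It clearly preserves the projection.

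No arrow leaves $X$, by definition. No arrow comes into $X$ from outside either: the unique arrow into $v\in X$ is the loop if $v=u$, and the last step of a path from $u$ otherwise. So the arcs of $F$ with exactly one end in $X$ are unpinned. Now $\iota_u(F)$ is obtained from $F$ by redirecting these arcs and then exchanging the names of the twins in each fiber of $X$. By Lemma~\ref{lem:redirect}, the first step gives a rooted forest with the same pinned arcs, and the second step is a mere relabeling within fibers. Hence $\iota_u(F)$ belongs to $\mF$ and has the same arrows as $F$. It therefore has the same set $X$, and $\iota_u(\iota_u(F))=F$.
\end{proof}

For an example, let $G$ be the undirected path with vertices $u,v,r$ in this order, write $v_\eps$ for $(v,\eps)$, and take
$$F:\qquad v_1\to u_1\to u_0\to v_0\to r_0\leftarrow r_1.$$
Mirroring only the arcs with tail in $u$ would create the cycle $u_1\to v_1\to u_1$. Peeling deletes the five arcs one at a time, from left to right. The pinned arcs are $u_0\to v_0$ and the two vertical arcs. So $X=\{u,v\}$, and
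$$\iota_u(F):\qquad v_0\to u_0\to u_1\to v_1\to r_1\to r_0.$$

\section{Jump approach for the hypercube with diagonals}\label{sec:diag}
Let $D_n(y)$ be the weighted hypercube $C_n$ with an additional arc of weight $y$ from each vertex to its antipode.

\begin{thm}[{\cite[Theorem 5]{Bernardi}}]\label{thm:diag}
For all $n\geq 0$,
$$F_{D_n(y)}(t)=\prod_{S\subseteq[n]}\Big(t+2y\cdot\mathbf{1}_{|S|\text{ odd}}+\sum_{i\in S}(x_{i,0}+x_{i,1})\Big).$$
\end{thm}

We shall deduce this from a version of Theorem~\ref{thm:spin} in which vertical arcs are replaced by more general ones. Let $V$ be a finite set with an involution, as before. Let $J$ be the digraph having two arcs from $z$ to $z'$ for each $(z,z')\in V^2$:
\begin{itemize}
\item an \emph{ordinary arc} of weight $w(z,z')$;
\item a \emph{jump} of weight $r(P,z')$, where $P$ is the fiber of $z$.
\end{itemize}
The weights are indeterminates, subject only to $w(z,z')=w(\bar z,\bar z')$. Thus an ordinary arc has the same weight as its mirror image, while the weight of a jump does not depend on which twin it leaves from.

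\begin{prop}\label{prop:jump}
For every fiber $P$ and every vertex $z\neq\bar z$, the polynomial $F_J(t)$ depends on $r(P,z)$ and $r(P,\bar z)$ only through their sum.
\end{prop}

\begin{proof}
We show that the partial derivatives in these two variables agree. They count the rooted forests with a marked jump $e$ from $P$ to $z$, respectively to $\bar z$, where $e$ is given weight $1$. So we need a weight-preserving involution on these marked forests which moves the head of $e$ to its twin.

If $e$ is unpinned, redirect it. By Lemma~\ref{lem:redirect}, the result is a rooted forest in which $e$ is still unpinned.

If $e$ is pinned, draw arrows for the pinned \emph{ordinary} arcs only. Let $X$ consist of the fiber $\{z,\bar z\}$ and all the fibers reachable from it along arrows. By~\eqref{eq:one}, the pinned arc entering a fiber of $X$ is either $e$ or an ordinary arc with tail in $X$. Hence the ordinary arcs with exactly one end in $X$ are unpinned, and so are the jumps other than $e$ with head in $X$. Redirect all these arcs, and then exchange the twins in each fiber of $X$. By Lemma~\ref{lem:redirect}, we get a rooted forest in which $e$ is pinned and $X$ is unchanged, so a second application restores the original forest. Every ordinary arc has been kept or mirrored, every tail has stayed in its fiber, and $e$ is the only jump whose head has moved. The weight is therefore preserved.
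\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
For $n=0$ both sides equal $t$. For $n\geq1$, write the vertices as $(u,\eps)$ with $u\in\{0,1\}^{n-1}$, call $\eps$ the \emph{level}, and let $(u,0)$ and $(u,1)$ be twins. Let $u^*$ be the antipode of $u$. As ordinary arcs, take a copy of $D_{n-1}(-y)$ on each level. From the fiber of $u$, take jumps of weight $x_{n,\eps}$ to $(u,\eps)$ and jumps of weight $y$ to $(u^*,\eps)$, for $\eps=0,1$. The weights $-y$ and $y$ cancel within each level, so this digraph is $D_n(y)$, up to loops and merging of parallel arcs.

By Proposition~\ref{prop:jump}, we may move the head of every jump to level $0$ without changing the enumerator. Level $0$ then carries $D_{n-1}(-y+2y)$, level $1$ carries $D_{n-1}(-y)$, and no arc goes from level $0$ to level $1$. So~\eqref{eq:split} gives
$$F_{D_n(y)}(t)=F_{D_{n-1}(y)}(t)\;F_{D_{n-1}(-y)}(t+2y+x_{n,0}+x_{n,1}).$$
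By induction, the first factor accounts for the sets $S$ which avoid $n$. The second accounts for the sets $S=S'\cup\{n\}$, because $2y-2y\cdot\mathbf{1}_{|S'|\text{ odd}}=2y\cdot\mathbf{1}_{|S|\text{ odd}}$.
\end{proof}

\section{Jump approach for products with complete graphs}\label{sec:complete}
Let $G=(U,A)$ be a digraph. The product $G\times K_p$ has vertex set $U\times[p]$. For $a=(u,v)\in A$ and $i\in[p]$, it has an \emph{$a$-arc} from $(u,i)$ to $(v,i)$, to which we give weight $w_a$. For $u\in U$ and $i\neq j$, it has a \emph{vertical arc at $u$} of \emph{spin} $j$ from $(u,i)$ to $(u,j)$, to which we give weight $x_{u,j}$. The \emph{projection} of a rooted forest records its number $m_a$ of $a$-arcs for each $a$, and its number $m_u$ of vertical arcs at each $u$. Its \emph{multispin} at $u$ is the multiset of the spins of these $m_u$ arcs. The independence in the following statement is Conjecture~9 of~\cite{Bernardi}.

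\begin{thm}\label{thm:multi}
For each $u\in U$, the enumerator $F_{G\times K_p}(t)$ depends on $x_{u,1},\ldots,x_{u,p}$ only through their sum. Consequently, a uniformly random rooted forest with a given projection has independent multispins, and its multispin at $u$ is distributed as the multiset of $m_u$ independent uniform elements of $[p]$.
\end{thm}

\begin{proof}
Fix $j\geq2$. For every $v\in U$, let $(v,1)$ and $(v,j)$ be twins, and let all other vertices be their own twins. Add a loop of weight $x_{v,i}$ at each vertex $(v,i)$. We can then regard the vertical arcs and these loops as jumps, and the $a$-arcs as ordinary arcs. Applying Proposition~\ref{prop:jump} to each fiber contained in $\{u\}\times[p]$, we may replace $(x_{u,1},x_{u,j})$ by $(x_{u,1}+x_{u,j},0)$. Doing this for $j=2,\ldots,p$ proves the first claim.

The forests with a given projection contribute exactly the terms of degree $m_a$ in each $w_a$ and of total degree $m_u$ in $x_{u,1},\ldots,x_{u,p}$ for each $u$. By the first claim, the sum of these terms is $\prod_u(x_{u,1}+\cdots+x_{u,p})^{m_u}$ times a factor free of the variables $x_{u,j}$. This is the second claim.
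\end{proof}

When $x_{u,j}=x_j$ for all $u$, we can move all the vertical weight to spin $1$ and apply~\eqref{eq:split}. This gives
$$F_{G\times K_p}(t)=F_G(t)\,F_G(t+x_1+\cdots+x_p)^{p-1}.$$
Iterating, one obtains the enumerator of any product of complete graphs, which was derived in~\cite[Corollary 7]{Bernardi} from the matrix-tree theorem.

\section{Additional remarks}\label{sec:remarks}

\noindent\textbf{A bijection for the hypercube.}\\
The involutions $\iota_u$ preserve the arrows, so they commute. Applying $\iota_u$ at every vertical arc of spin $1$ therefore encodes a forest of $G\times K_2$ bijectively by its spins together with a forest whose vertical arcs all have spin $0$.

Now consider rooted forests of $C_n=C_{n-1}\times K_2$ whose roots carry colors from a set $T$, where a color follows its root when twins are exchanged. Encode such a forest as above, delete each vertical arc, and color its tail by $(n,\eps)$, where $\eps$ is the recorded spin. The result is an arbitrary pair of rooted forests of $C_{n-1}$, the first colored by $T$ and the second by $T\cup\{(n,0),(n,1)\}$. Start with $T=\{t\}$ and recurse. At the end, each $S\subseteq[n]$ has received either the color $t$ or a color $(i,\eps)$ with $i\in S$. This is a weight-preserving bijection between the rooted forests of $C_n$ and the terms in the expansion of~\eqref{eq:cube}. For the spanning trees of $C_3$, a bijection of this kind was given by Tuffley~\cite{Tuffley}.

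\medskip

\noindent\textbf{Relation with the matrix-tree approach.}\\
The matrix-tree theorem expresses $F_H(t)$ as $\det(t\,\mathrm{Id}+L)$, where $L$ is the Laplacian of $H$. For the products considered here, $L$ preserves the space of functions which depend only on the coordinate in $U$, so the determinant factors. Such factorizations were studied for covering graphs by Chepuri et al.~\cite{CDHMZZ}. They were extended by Ju, Ni, Wang and Xiao~\cite[Section 2]{JNWX} to arbitrary maps between fibers of unequal sizes; in that language, our jumps are constant maps. The vertical arcs at $u$ contribute nothing on the invariant subspace, and contribute only the sum of the weights $x_{u,j}$ on the quotient. So, granting the matrix-tree theorem, Theorems~\ref{thm:spin} and~\ref{thm:multi} can also be read off from this factorization, although we have not seen either deduction in print. That route passes through a signed expansion and does not itself exhibit a correspondence between forests, which is what Stanley's problem calls for. The proof in Section~\ref{sec:spin} exhibits one, and relies only on the fact that a tree has more leaves than forks.

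\end{document}
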